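\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb Z}
\def\tp{\mathrm{tp}}

\begin{document}

\title{Virtual nilpotency of dp-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that every dp-minimal group has a nilpotent subgroup of finite index.
\end{abstract}

\maketitle

\begin{definition}
A group $G$, $\emptyset$-definable in some theory, is {\em dp-minimal} if the following holds in the monster model: given $c\in G$ and two infinite sequences of tuples which are mutually indiscernible over a set $A$, at least one of them remains indiscernible over $Ac$.
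\end{definition}

Wagner \cite{Wa24}, building on work of Stonestrom \cite{St23}, showed that such a group is virtually nilpotent. That proof rests on the existence of f-generic types, and on the fact that they are either distal or generically stable. The distal case is settled in \cite{St23} by constructing a valuation. The generically stable case is treated in \cite{Wa24}, first for solubility and then for nilpotency; a joint paper of Alouf, Stonestrom and Wagner on this case is announced in \cite{St23}.

The proof below needs neither f-generic types nor this dichotomy. It uses indiscernible sequences and elementary group theory. The point is to work with all invariant subgroups, so that subgroups generated by commutators raise no question of definability. In finite exponent, the connected invariant subgroups form a chain of normal subgroups. It follows that repeated commutation with a single element stabilises after boundedly many steps, and a variant of Reineke's theorem on minimal groups \cite{Re75} shows that it does so at the trivial group. The general case reduces to finite exponent by a computation with norms.

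Dp-minimality is inherited by the pure group and by its quotients by definable normal subgroups, and virtual nilpotency is inherited by subgroups. So throughout, $G$ is an infinite dp-minimal pure group which is $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>(2^{\aleph_0})^+$. Its theory is NIP, so an indiscernible sequence $J=(b_j)_{j<\omega}$ has a complete {\em limit type} $\lim J$ over $G$, consisting of the formulas true of almost all $b_j$. See \cite[Chapters 2 and 4]{Si15} for this background.

By a {\em model} $M$ we mean a countable elementary submodel of $G$. A set is {\em $M$-invariant} if it is preserved by $\mathrm{Aut}(G/M)$, and {\em invariant} if it is $M$-invariant for some $M$. Thus anything built canonically from countably many elements and invariant sets is invariant. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed. For $H\le G$, $K\trianglelefteq G$ and $a\in G$ we write
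$$[H,a]=\langle[h,a]:h\in H\rangle\quad\mbox{and}\quad C_H(a/K)=\{h\in H:[h,a]\in K\}.$$

\begin{remark}\label{bdd}
For $M$-invariant $X\subseteq G$ and $K\le G$, the following are equivalent.
\begin{enumerate}
\item $X$ meets fewer than $\kappa$ left cosets of $K$.
\item No $M$-indiscernible sequence in $X$ lies in pairwise distinct left cosets of $K$.
\item $x^{-1}y\in K$ for all $x,y\in X$ with $x\equiv_My$.
\item $X$ meets at most $2^{\aleph_0}$ left cosets of $K$.
\end{enumerate}
We then say that $X$ is {\em bounded modulo $K$}, or, if $X$ is a group containing $K$, that $K$ has {\em bounded index} in $X$.
\end{remark}

\begin{proof}
This is standard. An indiscernible sequence can be stretched to length $\kappa$, so (1) implies (2). If $x\equiv_My$ and $I$ is a Morley sequence over $Mxy$ in a coheir of $\tp(x/M)$, then $xI$ and $yI$ are $M$-indiscernible, so (2) implies (3). Counting types gives (4) from (3), and (4) implies (1).
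\end{proof}

An invariant subgroup is {\em connected} if it has no proper invariant subgroup of bounded index. In the next lemma, part (1) adapts Shelah's argument for the existence of $G^{00}$ \cite{Sh08}; compare also \cite{Gi11}. Part (2) is Stonestrom's version \cite[Section 2]{St23} of an observation of Simon \cite{Si11}. The use of finite exponent to obtain normality comes from \cite{Wa24}, where it is applied to definable subgroups.

\begin{lemma}\label{conn}
Let $H$ be an $M$-invariant subgroup of $G$.
\begin{enumerate}
\item $H^\circ=\langle x^{-1}y:x,y\in H,\ x\equiv_My\rangle$ is the smallest invariant subgroup of bounded index in $H$. In particular it is connected and does not depend on $M$.
\item If $K\le G$ is invariant, then $H^\circ\le K$ or $K^\circ\le H$. Hence the connected subgroups form a chain.
\item If $G$ has finite exponent and $H$ is connected, then $H$ is normal in $G$, and $[H,a]$ is connected for every $a\in G$.
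\end{enumerate}
\end{lemma}

Note that by (1) and Remark \ref{bdd}, the group $H$ is bounded modulo an invariant subgroup $K$ if and only if $H^\circ\le K$.

\begin{proof}
(1) By Remark \ref{bdd} the index of $H^\circ$ is bounded. Let $K\le H$ be of bounded index and invariant over a model $M'\supseteq M$, and suppose $x^{-1}y\notin K$ for some $x\equiv_My$ in $H$. Take a Morley sequence $(M_i,x_i,y_i)_{i\in\ZZ}$ over $M$ in a coheir of $\tp(M',x,y/M)$. Let $K_i\le H$ be the $M_i$-invariant copy of $K$, and put $c_i=x_i^{-1}y_i$, so $c_i\notin K_i$. For $j>i$ finite satisfiability yields $x_i\equiv_{M_j}y_i$, whence $c_i\in K_j$.

Thus $d_i=c_{i-1}^{-1}c_i$ lies in $K_j$ for $j>i$, but not in $K_i$. It also lies in $K_j$ for $j<i-1$, since then $c_{i-1}\equiv_{M_j}c_i$. So for even $j$ we have $d_0d_2\in K_j$ exactly when $j\notin\{0,2\}$. Hence neither of the mutually indiscernible sequences $(M_0,M_{-2},\ldots)$ and $(M_2,M_4,\ldots)$ is indiscernible over $d_0d_2$, contradicting dp-minimality.

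(2) We may assume that $K$ is $M$-invariant. If both inclusions fail, there are $M$-indiscernible sequences $(a_i)_{i<\omega}$ in $H$ and $(b_j)_{j<\omega}$ in $K$ such that the cosets $a_iK$ are distinct, as are the $b_jH$. By Ramsey's theorem we may take them mutually indiscernible over $M$. Put $c=a_0b_0^{-1}$. Then $a_i^{-1}c\in K$ exactly when $i=0$, and $cb_j\in H$ exactly when $j=0$. So neither sequence is indiscernible over $Mc$, a contradiction.

(3) Let $g\in G$ have order $n$. By (2), $H$ and $H^g$ are comparable. If $H\le H^g$ then $H\le H^g\le\dots\le H^{g^n}=H$, and similarly for the reverse inclusion. So $H$ is normal. For the same reason $K=[H,a]^\circ$ is normal. As $a^H\subseteq a[H,a]$ is bounded modulo $K$, the subgroup $C_H(a/K)$ has bounded index in $H$. It therefore equals $H$, and $[H,a]=K$.
\end{proof}

The next lemma produces invariant subgroups from arbitrary indiscernible sequences, as stabilisers of limit types under left translation. They play a role similar to Johnson's infinitesimals in dp-minimal fields \cite{Jo15}.

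\begin{lemma}\label{lim}
Let $I=(a_i)_{i<\omega}$ and $J=(b_j)_{j<\omega}$ be mutually indiscernible sequences in $G$. Then $a_0^{-1}\lim J=a_1^{-1}\lim J$ or $b_0^{-1}\lim I=b_1^{-1}\lim I$.
\end{lemma}

\begin{proof}
Suppose both equalities fail, and put $e_{ij}=a_i^{-1}b_j$. Some formula $\varphi(x,u)$ is true of $e_{0j}$ and false of $e_{1j}$ for all large $j$. Taking inverses, some $\psi(x,v)$ is true of $e_{i0}$ and false of $e_{i1}$ for all large $i$. By mutual indiscernibility there are tuples $u_i$ and $v_j$ such that for all $i,j<\omega$
$$\models\varphi(e_{2i,j},u_i)\land\neg\varphi(e_{2i+1,j},u_i)\land\psi(e_{i,2j},v_j)\land\neg\psi(e_{i,2j+1},v_j).$$
By Ramsey's theorem we may assume that $(a_{2i},a_{2i+1},u_i)_{i<\omega}$ and $(b_{2j},b_{2j+1},v_j)_{j<\omega}$ are mutually indiscernible; this does not change $\tp(IJ)$.

For $i,j\ge2$ the truth values of $\varphi(e_{ij},u_0)$ and of $\psi(e_{ij},v_0)$ now depend only on the parities of $i$ and $j$. By NIP they are eventually constant in either index when the other is fixed, so they do not depend on $i,j\ge2$ at all. On the other hand, for $i,j\in\{2,3\}$ the formula $\varphi(e_{ij},u_1)$ holds exactly when $i=2$, and $\psi(e_{ij},v_1)$ exactly when $j=2$. So we can choose $i,j\in\{2,3\}$ such that $e=e_{ij}$ satisfies both $u_0\not\equiv_eu_1$ and $v_0\not\equiv_ev_1$. This contradicts dp-minimality.
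\end{proof}

We can now prove the variant of Reineke's theorem. The last paragraph of the proof follows \cite{Re75}; a single non-trivial conjugacy class is also the final contradiction in the solubility proof of \cite{Wa24}.

\begin{proposition}\label{ab}
Suppose $G$ has finite exponent. Let $H\neq1$ be a connected subgroup, and $N$ the union of its proper connected subgroups. Then $H/N$ is abelian (possibly trivial).
\end{proposition}

\begin{proof}
By Lemma \ref{conn}, $N$ is a normal subgroup of $G$, and it is $M$-invariant whenever $H$ is. Call an invariant subset of $H$ {\em large} if it is not bounded modulo $N$. A large subgroup $S$ has $S^\circ\not\le N$, so it equals $H$.

Let $X$ be large, with $X$ and $H$ both $M$-invariant. Take sequences $I=(a_i)_{i<\omega}$ and $J=(b_j)_{j<\omega}$ in $X$, mutually indiscernible over $M$, each lying in pairwise distinct cosets of $N$. By Lemma \ref{lim} and symmetry we may assume that $a_1a_0^{-1}$ belongs to
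$$S=\{h\in H:hq=q\},\quad\mbox{where }q=\lim J.$$
This subgroup is preserved by $\mathrm{Aut}(G/MJ)$. If we stretch $I$ to an $MJ$-indiscernible sequence of length $\kappa$, all $a_ia_0^{-1}$ lie in $S$. So $S$ is large, and $q$ is fixed by all of $H$.

It follows that any two large sets $X$ and $Y$ meet. Indeed, choose $M$ over which $X$, $Y$ and $H$ are invariant. Take $J$ and $q$ for $X$ as above, and let $q'$ be the type obtained in the same way from $Y^{-1}$. Let $c\models q'|MJ$; then $c^{-1}\in Y$. Since $b_j^{-1}q'=q'$ we have $b_j^{-1}c\equiv_Mc$, that is $c^{-1}b_j\equiv_Mc^{-1}$, for all $j$. In the limit,
$$\tp(c^{-1}/M)=(c^{-1}q)|M=q|M=\tp(b_0/M),$$
so $c^{-1}\in X$ as well.

Let $Z/N$ be the centre of $H/N$, and suppose $Z<H$. By connectedness $H/Z$ is infinite, and for $x\in H\setminus Z$ the index of $C_H(x/N)$ in $H$ is unbounded, so $x^H$ is large. Hence all non-trivial elements of $H/Z$ are conjugate, and have the same prime order $p$. Each is inverted by an element of order dividing $p$, which forces $p=2$. But then $H/Z$ is abelian, and so of order $2$, a contradiction.
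\end{proof}

\begin{proposition}\label{exp}
If $G$ has finite exponent $n$, it has a nilpotent subgroup of finite index, whose class is bounded in terms of $n$.
\end{proposition}

\begin{proof}
The ring $R=(\ZZ/n\ZZ)[t]/(t^n-1)$ is finite, so $(t-1)^rR=(t-1)^{r+1}R$ for some $r$. Put $m=2r+1$. Given $a\in G^\circ$, define
$$H_0=G^\circ\quad\mbox{and}\quad H_{j+1}=[H_j,a].$$
By Lemma \ref{conn} this is a descending sequence of connected normal subgroups of $G$.

\begin{claim}\label{c1}
$H_m=H_{m+1}$.
\end{claim}

Let $P$ be the normal closure of $a$ in $G$, with lower central series $P=P_1\ge P_2\ge\cdots$. Then $H_k\le P_k$ for $k\ge1$. Since $a$ centralises the normal section $H_j/H_{j+1}$, so does $P$. By the three subgroups lemma and induction on $k$ we get $[H_j,P_k]\le H_{j+k}$, whence $[H_k,H_k]\le H_{2k}$. So $V=H_{r+1}/H_{2r+2}$ is abelian. It is an $R$-module, with $t$ acting as conjugation by $a$, and
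$$H_{2r+1}/H_{2r+2}=V(t-1)^r=V(t-1)^{r+1}=H_{2r+2}/H_{2r+2}.$$

\begin{claim}\label{c2}
$H_m=1$.
\end{claim}

Suppose $H=H_m\ne1$, and let $N$ be the union of its proper connected subgroups. Then $[H,a]=H$ by Claim \ref{c1}, and $H/N$ is abelian by Proposition \ref{ab}. If $a\in H$, then $H=[H,a]\le N$, so $a$ lies in a connected $K<H$; as $K$ is normal, $[H,a]\le K$, which is absurd. Thus $H<H_0$. Let $L$ be the last $H_j$ different from $H$, so $[L,a]=H$.

The map $h\mapsto[a,h]$ induces an endomorphism of $H/N$, which is onto since $[H,a]=H$. So for $g\in L$ there is $h\in H$ with $a^gN=a^hN$. Then $[gh^{-1},a]$ lies in $N$, and hence in some connected $K<H$. This shows that
$$L/H=\bigcup_{K<H\text{ connected}}C_L(a/K)H/H.$$
No $C_L(a/K)$ contains $H$, as $[H,a]=H$. Therefore $C_L(a/K)^\circ\le H$ by Lemma \ref{conn}(2), and each term of the union has size at most $2^{\aleph_0}$. The terms form a chain, so $|L/H|\le(2^{\aleph_0})^+<\kappa$. This contradicts the connectedness of $L$.

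\begin{claim}\label{c3}
$[a_0,\ldots,a_m]=1$ for all $a_0,\ldots,a_m\in G^\circ$.
\end{claim}

Put $K_0=G^\circ$ and $K_i=[K_{i-1},a_i]$. The commutator lies in $K_m$; suppose $K_m\neq1$. For $1\le i\le m$ consider the invariant set
$$U_i=\{x\in G^\circ:[K_{i-1},x]<K_i\}.$$
It contains $1$ but not $a_i$. It is a subgroup, because any $x,y\in U_i$ both centralise $K_{i-1}$ modulo the larger of $[K_{i-1},x]$ and $[K_{i-1},y]$. So it has infinite index in the connected group $G^\circ$. By Neumann's lemma \cite{Ne54}, no group is a finite union of subgroups of infinite index. Hence there is $a\in G^\circ$ outside all $U_i$, and $[K_{i-1},a]\ge K_i$ for all $i$ by Lemma \ref{conn}(2). For this $a$ we get $H_i\ge K_i$ by induction, contradicting Claim \ref{c2}.

\medskip
Finally, fix a model $M$. By Claim \ref{c3}, if $x_i\equiv_My_i$ for all $i\le m$, then
$$[x_0^{-1}y_0,\ldots,x_m^{-1}y_m]=1.$$
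By compactness it is enough that each $x_i$ agrees with $y_i$ on a certain finite set $\Delta$ of formulas over $M$. The elements $x^{-1}y$, where $x$ and $y$ agree on $\Delta$, generate a subgroup of index at most $2^{|\Delta|}$ in $G$. All commutators of length $m+1$ in these generators are trivial, so this subgroup is nilpotent of class at most $m$.
\end{proof}

\begin{theorem}
Every dp-minimal group $G$ has a nilpotent subgroup of finite index.
\end{theorem}

\begin{proof}
We start with Simon's argument \cite[Proposition 3.1]{Si11}. By Lemma \ref{conn}(2) and saturation, the intersection of two definable subgroups has finite index in one of them. Applied to $C_G(x)$ and $C_G(y)$, this shows that $x^n$ and $y^n$ commute for some $n>0$, and by compactness one $n$ works for all $x,y$. So $A=Z(C_G(\{x^n:x\in G\}))$ is a definable abelian normal subgroup containing all $n$-th powers. We write it additively, as a $G$-module under conjugation.

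For $g\in G$, the norm $1+g+\dots+g^{n-1}$ is zero on $A(g-1)$, and is multiplication by $n$ on $C_A(g)$. So $n$ kills the intersection of these two definable subgroups, and one of them has finite exponent. By compactness there is $k>0$ such that for every $g\in G$
$$kA(g-1)=0\quad\mbox{or}\quad kC_A(g)=0.$$
Put $B=kA$ and $D=C_G(B)$. Then $kC_A(g)=0$ for all $g\notin D$. The group $G/B$ is dp-minimal of finite exponent, and thus virtually nilpotent by Proposition \ref{exp}. As $B\le Z(D)$, the group $D$ is virtually nilpotent too, and we are done if $G/D$ is finite.

Otherwise $G/D$ has an infinite nilpotent subgroup. A maximal abelian normal subgroup of the latter is self-centralising, hence infinite. Having finite exponent, it contains some $E\cong(\ZZ/p\ZZ)^2$ with $p$ prime. Now $E$ acts on $B$, and if $E_0,\ldots,E_p$ are its subgroups of order $p$, then for all $b\in B$
$$pb=\sum_{i=0}^p\Big(\sum_{e\in E_i}be\Big)-\Big(\sum_{e\in E}be\Big).$$
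Each bracket is fixed by a non-trivial element of $G/D$, and is therefore killed by $k$. So $pk^2A=0$. Then $G$ itself has finite exponent, and Proposition \ref{exp} applies.
\end{proof}

\end{document}
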